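\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[title]{appendix}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\lk}{\underline{\kappa}}
\newcommand{\hk}{\overline{\kappa}}

\begin{document}

\title{Saddle Points in Global Games with Ambiguity:\\
A Short Proof of Ui's Uniqueness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A global game with maxmin players gives rise to fictitious games, in which
each of the two actions is evaluated under its own fixed prior.
\citet{ui2025} proved that if each fictitious game has one equilibrium
cutoff, then the original game is dominance solvable, and its cutoff is both
the minmax and the maxmin of the fictitious cutoffs. We give a short,
self-contained proof. Take a worst-case prior for one action at the lower
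limit of iterated deletion, and one for the other action at the upper limit.
A single chain of inequalities shows that the two limits coincide and that
the two priors form a saddle point. Two hypotheses of the original theorem,
connectedness of the set of priors and boundedness of the fictitious cutoffs,
are not needed.
\newline\noindent\textit{JEL classification numbers}: C72, D81, D82.
\end{abstract}

\section{Introduction}

Consider a population of players who choose between two actions, gain from
coordinating, and see private signals of a state. They entertain several
priors and rank actions by maxmin expected utility (MEU). The prior that is
least favorable to one action need not be least favorable to the other, and
both can change with the signal. The usual uniqueness results for global
games, which fix one prior, therefore do not apply directly.

\citet{ui2025} deals with this by means of \emph{fictitious games}. In the
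fictitious game $(\xi_0,\xi_1)$, action 0 is always evaluated under the prior
$\xi_0$ and action 1 under the prior $\xi_1$. His main theorem assumes that
each such game has exactly one equilibrium cutoff
$k(\xi_0,\xi_1)$.\footnote{This is his Proposition 2. We use the numbering of
arXiv:2303.12263, in the version dated June 2024.} It concludes that iterated
deletion of strictly interim-dominated strategies in the MEU game leaves
essentially one strategy, whose cutoff is
$\min_{\xi_0}\max_{\xi_1}k=\max_{\xi_1}\min_{\xi_0}k$.

This paper gives a short proof of that theorem. To see the idea, arrange the
numbers $k(\xi_0,\xi_1)$ in a table with rows $\xi_0$ and columns $\xi_1$.
Iterated deletion determines behavior outside an interval $[\lk,\hk]$ of
signals. At $\hk$, the marginal player weakly prefers action 0. The worst
case for action 1 is thus no better than \emph{any} case for action 0, and
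this yields a column whose entries are all at least $\hk$. In the same way,
the marginal player at $\lk$ yields a row whose entries are all at most
$\lk$. The row and the column have an entry in common. Hence $\lk=\hk$, and
the common entry is a saddle point of the table. Uniqueness and both formulas
for the cutoff follow together.

Section 2 computes such a table in an example. Section 3 states the model and
the theorem. Section 4 compares the proof with the original one and considers
multiple equilibria, and Section 5 concludes.

\subsection{Related literature}

The closest work is \citet{ui2025}, to which the model, the fictitious games,
and the theorem are due. It contains the only earlier proof that we know of.
We keep two of its ingredients: compactness makes the dominance regions
uniform over priors, and the payoff difference in a fictitious game changes
sign at its cutoff. Our contribution is the row-and-column argument, together
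with a direct derivation of dominance regions for all pairs of priors.

Global games originate with \citet{cvd1993}. Bounding iterated deletion by
two monotone sequences is the standard method for games with strategic
complementarities \citep{mr1990,vives1990}, and Step 2 of our proof adapts
the version in \citet{ms2003}. \citet{bgrw2025} develop such bounds for large
games with general type spaces and expected utility. MEU preferences are due
to \citet{gs1989}, and \citet{ku2005} formulate incomplete information games
with such preferences.

Two further devices are borrowed. Expressing stochastic dominance through
quantile functions is a textbook technique. Locating a minmax value through
the sign of a parametric payoff difference is familiar from fractional
programming \citep{cfs1985}. No result of the papers cited here is assumed in
the proof.

\section{A linear example}

We modify the linear-normal example of \citet{ui2025} so that both actions
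are risky. The state $\theta$ is standard normal. Action 1 pays $\theta+l-1$,
where $l$ is the fraction of players who take it, and action 0 pays
$-\theta$. A signal is $\theta$ plus independent centered normal noise, whose
precision $\xi$ is either $1$ or $3$.

Suppose that the others take action 1 at signals above $\kappa$, and consider
the marginal player, whose signal is $\kappa$. Under precision $\xi$, she
expects $w_\xi\kappa-\Phi(\gamma_\xi\kappa)$ from action 1 and $-w_\xi\kappa$
from action 0, where $\Phi$ is the standard normal distribution function and
\[
w_\xi=\frac{\xi}{1+\xi},\qquad
\gamma_\xi=\sqrt{\frac{\xi}{(1+\xi)(1+2\xi)}}.
\]
For $\kappa>0$, the worst case is $\xi=1$ for action 1 and $\xi=3$ for action
0. For $\kappa<0$, the two are interchanged.

The fictitious cutoff $k(\xi_0,\xi_1)$ solves
$(w_{\xi_0}+w_{\xi_1})\kappa=\Phi(\gamma_{\xi_1}\kappa)$. It is unique, since
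the left side has slope at least one and the right side has slope less than
one. To two decimals, the cutoffs are
\[
\begin{array}{c|cc}
 & \xi_1=1 & \xi_1=3\\ \hline
\xi_0=1 & 0.60 & 0.45\\
\xi_0=3 & \mathbf{0.46} & 0.37
\end{array}
\]
The bold entry is the largest in its row and the smallest in its column. By
Proposition~\ref{main} below, it is the cutoff of the MEU game. It differs
from both single-prior cutoffs, which lie on the diagonal.

\section{Main results}

We now describe the model of \citet{ui2025} and state the theorem. The proof
is in Appendix~\ref{app main}. The words ``increasing'' and ``decreasing''
are used in the weak sense.

Each of a continuum of players takes an action $a\in\{0,1\}$ and receives
$u(a,l,\theta)$, where $l\in[0,1]$ is the fraction of opponents taking action
1 and $\theta\in\mathbb{R}$ is the state. She sees a signal
$x=\theta+\varepsilon$. Priors are indexed by a nonempty compact space $\Xi$.
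Under $\xi\in\Xi$, the noise has density $q_\xi$, and the state has density
$p_\xi(\theta|x)$ given the signal.

A strategy is a measurable map $\sigma:\mathbb{R}\to\{0,1\}$. When the
opponents use $\sigma$, the fraction taking action 1 is evaluated as
$E_\xi[\sigma|\theta]=\int\sigma(\theta+\varepsilon)q_\xi(\varepsilon)\,d\varepsilon$.
The expected payoff to action $a$ under $\xi$ and its MEU value
are\footnote{As in the original model, the integrands are understood to be
measurable. They are integrable by A1 and A4 below. We write an infimum so as
not to presume that it is attained for every $\sigma$.}
\[
U^a_\xi(x,\sigma)=\int u(a,E_\xi[\sigma|\theta],\theta)\,p_\xi(\theta|x)\,d\theta,
\qquad
V^a(x,\sigma)=\inf_{\xi\in\Xi}U^a_\xi(x,\sigma).
\]
For $\kappa\in[-\infty,\infty]$, the switching strategy $s[\kappa]$ takes
action 1 exactly when $x>\kappa$. We put
$\pi^a_\xi(x,\kappa)=U^a_\xi(x,s[\kappa])$. Ui's five assumptions are
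maintained throughout.

\begin{description}
\item[A1 (Action Monotonicity)] As functions of $l$, $u(1,l,\theta)$ is
increasing and $u(0,l,\theta)$ is decreasing.
\item[A2 (State Monotonicity)] As functions of $\theta$, $u(1,l,\theta)$ is
increasing and $u(0,l,\theta)$ is decreasing.
\item[A3 (Stochastic Dominance)] For every $\xi$, the posterior
$p_\xi(\cdot|x)$ increases with $x$ in the sense of first-order stochastic
dominance.
\item[A4 (Continuity)] For each $a$, $\pi^a_\xi(x,\kappa)$ is finite and
jointly continuous in
$(x,\kappa,\xi)\in\mathbb{R}\times[-\infty,\infty]\times\Xi$.
\item[A5 (Limit Dominance)] There are real $\underline\theta$ and
$\overline\theta$ with $u(1,1,\underline\theta)<u(0,1,\underline\theta)$ and
$u(1,0,\overline\theta)>u(0,0,\overline\theta)$ such that, for every $\xi$,
\[
\lim_{x\to-\infty}\int_{-\infty}^{\underline\theta}p_\xi(\theta|x)\,d\theta
=\lim_{x\to\infty}\int_{\overline\theta}^{\infty}p_\xi(\theta|x)\,d\theta=1.
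\]
\end{description}

Iterated deletion of strictly interim-dominated strategies starts from the
set $\Sigma_0$ of all strategies. A strategy is deleted if, at some signal,
the other action is strictly better against every remaining strategy. Thus
$\Sigma_{n+1}$ consists of those $\sigma\in\Sigma_n$ such that, for every $x$,
\[
V^{\sigma(x)}(x,\sigma')\geq V^{1-\sigma(x)}(x,\sigma')
\quad\text{for some }\sigma'\in\Sigma_n.
\]
A strategy \emph{survives} if it belongs to every $\Sigma_n$.

\begin{proposition}\label{main}
Assume that, for every $(\xi_0,\xi_1)\in\Xi\times\Xi$, the equation
\begin{equation}\label{fict}
\pi^1_{\xi_1}(\kappa,\kappa)=\pi^0_{\xi_0}(\kappa,\kappa)
\end{equation}
has exactly one real solution $k(\xi_0,\xi_1)$. Then
\begin{equation}\label{value}
\min_{\xi_0\in\Xi}\max_{\xi_1\in\Xi}k(\xi_0,\xi_1)
=\max_{\xi_1\in\Xi}\min_{\xi_0\in\Xi}k(\xi_0,\xi_1),
\end{equation}
with all extrema attained. If $\kappa^*$ denotes this value, a strategy
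survives if and only if it agrees with $s[\kappa^*]$ at every signal other
than $\kappa^*$.
\end{proposition}

Proposition 2 of \citet{ui2025} is this statement under the additional
hypotheses that $\Xi$ is connected and $k$ is bounded.

\section{Discussion}

\subsection{Comparison with the original proof}

Apart from elementary monotonicity facts, which we also use, the proof in
\citet{ui2025} has four parts.
\begin{enumerate}
\item[(a)] His Lemma A obtains dominance regions for the MEU game. It splits
an integral into three ranges, estimates each, and applies Dini's theorem.
\item[(b)] His Proposition 1, whose proof is sketched, identifies the limits
of iterated deletion with the extreme equilibrium cutoffs.
\item[(c)] Boundedness of $k$ and connectedness of $\Xi$ are used to carry
the sign of the payoff difference from one fictitious game to all the others.
\item[(d)] His Lemma B identifies the zeros of the lower and upper envelopes
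of a compact family of functions. It is applied twice for each side of
\eqref{value}.
\end{enumerate}
Our Step 1 replaces both (a) and (c). Monotone convergence works as well for
a pair of priors as for one, so no tail estimate is needed and no sign has to
be carried between games. Step 2 is the standard argument behind (b), written
out, and we need only two inequalities from it. Step 3 replaces (d) with the
chain \eqref{chain}.

\subsection{Multiple equilibria}

Uniqueness in the fictitious games is used only in Step 3. Without it, the
same argument gives the following description of the surviving strategies,
proved in Appendix~\ref{app cor}.

\begin{corollary}\label{cor}
Under A1--A5 alone, the equation
$\min_\xi\pi^1_\xi(\kappa,\kappa)=\min_\xi\pi^0_\xi(\kappa,\kappa)$ has a
smallest solution $\lk$ and a largest solution $\hk$. Each of $s[\lk]$ and
$s[\hk]$ is a best response to itself, and every surviving strategy takes
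action 0 below $\lk$ and action 1 above $\hk$. Moreover, there is one pair
$(\xi_0,\xi_1)$ for which \eqref{fict} has both a solution at most $\lk$ and
a solution at least $\hk$.
\end{corollary}

The first two sentences recover Ui's Proposition 1. The last says that the
whole range of indeterminacy in the MEU game lies between two cutoffs of a
single fictitious game.

\section{Conclusion}

Dominance solvability and the minmax formula in Ui's theorem have a common
source: the worst-case priors at the two limits of iterated deletion form a
saddle point of the fictitious cutoffs. The argument asks only that the set
of priors be compact, so it covers finite sets as well as intervals. It still
uses the monotonicity of each action's payoff separately. We have not
addressed the extension to monotone payoff differentials that
\citet{ui2025} proposes.

\begin{appendices}
\renewcommand{\theequation}{A.\arabic{equation}}
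\setcounter{equation}{0}

\section{Proof of Proposition \ref{main}}\label{app main}

Write the payoff differences in a fictitious game and in the MEU game as
\[
f(x,\kappa;\xi_0,\xi_1)=\pi^1_{\xi_1}(x,\kappa)-\pi^0_{\xi_0}(x,\kappa),
\qquad
\Delta(x,\kappa)=\min_\xi\pi^1_\xi(x,\kappa)-\min_\xi\pi^0_\xi(x,\kappa).
\]
Both are continuous, by A4 and compactness of $\Xi$. Both are increasing in
$x$, by A1--A3, because $E_\xi[s[\kappa]|\theta]$ is increasing in $\theta$.
By A1, raising the opponents' strategy raises each $U^1_\xi$ and lowers each
$U^0_\xi$. Hence $V^1-V^0$ is increasing in $\sigma$, and $f$ is decreasing
in $\kappa$. Changing $\sigma$ at one signal does not affect
$E_\xi[\sigma|\theta]$.

\paragraph{Step 1: Dominance regions.}
We show that there is $N>0$ with
\begin{equation}\label{dom}
f(-N,\kappa;\xi_0,\xi_1)<0<f(N,\kappa;\xi_0,\xi_1)
\quad\text{for all }\kappa\in[-\infty,\infty]\text{ and }\xi_0,\xi_1\in\Xi.
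\end{equation}
Let $Q_\xi(t|x)$, $0<t<1$, be the quantile function of $p_\xi(\cdot|x)$. For
a fixed pair of priors,
\[
f(x,-\infty;\xi_0,\xi_1)
=\int_0^1\bigl[u(1,1,Q_{\xi_1}(t|x))-u(0,1,Q_{\xi_0}(t|x))\bigr]\,dt.
\]
Fix $t$ and let $x\downarrow-\infty$. Both quantiles decrease by A3, and they
are eventually at most $\underline\theta$ by A5. By A2, the integrand then
decreases and is eventually at most
$u(1,1,\underline\theta)-u(0,1,\underline\theta)<0$. The integrals are finite
by A4, so monotone convergence gives $f(x,-\infty;\xi_0,\xi_1)<0$ for all low
$x$. The same argument with $l=0$ and $\overline\theta$ gives
$f(x,\infty;\xi_0,\xi_1)>0$ for all high $x$. Thus the open sets
\[
\{(\xi_0,\xi_1)\mid f(-n,-\infty;\xi_0,\xi_1)<0<f(n,\infty;\xi_0,\xi_1)\},
\qquad n=1,2,\dots,
\]
increase with $n$ and cover the compact space $\Xi\times\Xi$. One of them is
the whole space, and \eqref{dom} follows because $f$ is decreasing in
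$\kappa$. Evaluating \eqref{dom} at worst-case priors also gives
$\Delta(-N,\kappa)<0<\Delta(N,\kappa)$.

\paragraph{Step 2: Iterated deletion.}
By the intermediate value theorem, $\Delta(\hat\kappa,\hat\kappa)=0$ for some
$\hat\kappa$. Since $\Delta$ is increasing in $x$, a strategy that agrees
with $s[\hat\kappa]$ away from $\hat\kappa$ is a best response to itself at
every signal, so it survives. Define
\begin{align*}
\lk_n&=\inf\{x\mid\sigma(x)=1\text{ for some }\sigma\in\Sigma_n\},\\
\hk_n&=\sup\{x\mid\sigma(x)=0\text{ for some }\sigma\in\Sigma_n\}.
\end{align*}
The sets $\Sigma_n$ shrink and contain $s[\hat\kappa]$, so $\lk_n\uparrow\lk$
and $\hk_n\downarrow\hk$ with $\lk\leq\hat\kappa\leq\hk$. Every surviving
strategy takes action 0 below $\lk$ and action 1 above $\hk$.

Each $\sigma'\in\Sigma_n$ satisfies $\sigma'\geq s[\hk_n]$. Hence, if a
strategy in $\Sigma_{n+1}$ takes action 0 at $x$, then for some
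$\sigma'\in\Sigma_n$,
\[
\Delta(x,\hk_n)\leq V^1(x,\sigma')-V^0(x,\sigma')\leq0,
\]
and so $x<N$ by Step 1. Passing to the supremum of such $x$ gives
$\hk_{n+1}\leq N$ and $\Delta(\hk_{n+1},\hk_n)\leq0$. Likewise, each
$\sigma'\in\Sigma_n$ satisfies $\sigma'\leq s[\lk_n]$ except possibly at
$\lk_n$, which gives $\lk_{n+1}\geq-N$ and $\Delta(\lk_{n+1},\lk_n)\geq0$.
Thus $\lk,\hk\in[-N,N]$, and by continuity
\begin{equation}\label{ends}
\Delta(\hk,\hk)\leq0\leq\Delta(\lk,\lk).
\end{equation}

\paragraph{Step 3: The saddle point.}
Choose $\xi_1^*$ to minimize $\pi^1_\xi(\hk,\hk)$ and $\xi_0^*$ to minimize
$\pi^0_\xi(\lk,\lk)$. By \eqref{ends}, for all $\xi_0$ and $\xi_1$,
\begin{equation}\label{worst}
f(\hk,\hk;\xi_0,\xi_1^*)\leq\Delta(\hk,\hk)\leq0
\leq\Delta(\lk,\lk)\leq f(\lk,\lk;\xi_0^*,\xi_1).
\end{equation}
The continuous function $\kappa\mapsto f(\kappa,\kappa;\xi_0,\xi_1)$ is
negative at $-N$, positive at $N$, and zero only at $k(\xi_0,\xi_1)$. It
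therefore has the sign of $\kappa-k(\xi_0,\xi_1)$. In particular, the sets
$\{k<\kappa\}$ and $\{k>\kappa\}$ are open, so $k$ is continuous and the
extrema in \eqref{value} are attained. Applied to \eqref{worst}, the same
sign rule gives $\hk\leq k(\xi_0,\xi_1^*)$ for all $\xi_0$ and
$k(\xi_0^*,\xi_1)\leq\lk$ for all $\xi_1$. Since a maxmin never exceeds the
corresponding minmax,
\begin{equation}\label{chain}
\hk\;\leq\;\max_{\xi_1}\min_{\xi_0}k\;\leq\;\min_{\xi_0}\max_{\xi_1}k
\;\leq\;\lk\;\leq\;\hat\kappa\;\leq\;\hk.
\end{equation}
Equality holds throughout. This proves \eqref{value} and
$\lk=\hat\kappa=\hk=\kappa^*$. By Step 2, the surviving strategies are
exactly those that agree with $s[\kappa^*]$ away from $\kappa^*$. \qed

\section{Proof of Corollary \ref{cor}}\label{app cor}

Steps 1 and 2 and inequality \eqref{worst} use only A1--A5. Let $\lk$ and
$\hk$ be the limits in Step 2. The zero $\hat\kappa$ there was arbitrary, so
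every zero of $\Delta(\kappa,\kappa)$ lies in $[\lk,\hk]$. By Step 1,
\eqref{ends}, and the intermediate value theorem, there is a zero in
$[-N,\lk]$ and a zero in $[\hk,N]$. Hence $\lk$ and $\hk$ are the extreme
zeros, and Step 2 gives the claims about strategies. By \eqref{dom} and
\eqref{worst}, the function $f(\kappa,\kappa;\xi_0^*,\xi_1^*)$ also has a
zero in each of these two intervals. \qed

\end{appendices}

\end{document}
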